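\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\NP}{{\sf NP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cl}{\operatorname{cl}}

\title{Three Disjoint Independent Feedback Vertex Sets:\\
Acyclic 3-Colouring is Tractable on Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An acyclic $3$-colouring of a graph is a partition of its vertices into three independent feedback vertex sets. Deciding whether one exists is \NP-complete for graphs of maximum degree~$4$. For maximum degree~$3$ the complexity has been open, even for cubic graphs. We resolve this question with a polynomial-time algorithm. It follows that the acyclic chromatic number can be computed in polynomial time on subcubic graphs, and on graphs that exclude a subdivided star $S_{1,1,q,r}$ as a subgraph.

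The algorithm rests on a theorem in the spirit of Brooks' Theorem: every $3$-connected cubic graph of sufficiently large treewidth has an acyclic $3$-colouring.
\end{abstract}

\section{Introduction}\label{s-intro}

A vertex colouring of a graph is \emph{acyclic} if adjacent vertices have different colours and every cycle has at least three colours. A set of vertices is an \emph{independent feedback vertex set} if it is independent and meets every cycle. Thus an acyclic colouring with colours $1,2,3$ is the same as a partition into three such sets. The {\sc Acyclic $3$-Colouring} problem asks whether a graph has an acyclic $3$-colouring, and {\sc Acyclic Colouring} asks the same for a number of colours given in the input. A graph is \emph{subcubic} if all degrees are at most~$3$, and \emph{cubic} if they all equal~$3$. It is \emph{$H$-subgraph-free} if it has no subgraph isomorphic to~$H$.

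The framework of~\cite{F1} classifies problems on $H$-subgraph-free graphs by means of three conditions:
\begin{itemize}
\item[{\bf C1.}] tractability on every class of bounded treewidth;
\item[{\bf C2.}] hardness on subcubic graphs; and
\item[{\bf C3.}] preservation of this hardness under edge subdivision.
\end{itemize}
Johnson, Martin, Pandey, Paulusma, Smith and van Leeuwen~\cite{F3} studied the \emph{C13-problems}, which are tractable both for bounded treewidth and on subcubic graphs. They showed that {\sc Independent Feedback Vertex Set} is one of them. For {\sc Acyclic $3$-Colouring}, condition C1 follows from Courcelle's Theorem~\cite{Co90}, but the status of C2 was left open by Lozin et al.~\cite{F2}. Shalu and Antony~\cite{SA} posed the same problem for cubic graphs. This is our research question:

\medskip\noindent
{\it Can we decide in polynomial time whether a subcubic graph has an acyclic $3$-colouring?}

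\medskip\noindent
The neighbouring cases have long been understood. Gr\"unbaum~\cite{Gr73} proved in 1973 that four colours suffice for every subcubic graph. Ochem~\cite{Oc05} proved that {\sc Acyclic $3$-Colouring} is \NP-complete for maximum degree~$4$. For maximum degree~$3$, the closest result we know is the algorithm of Cheng, McDermid and Suzuki~\cite{CMS} for claw-free graphs. Generalised Petersen graphs were treated in~\cite{ZLSX}, and~\cite{SA} discusses a conjecture that would cover $3$-connected planar cubic graphs.

In contrast to Brooks' Theorem, there are infinitely many exceptions, even among planar cubic graphs~\cite{AF}. The M\"obius ladders are $3$-connected examples. Indeed, a $4$-cycle must receive three colours, so the difference modulo~$3$ between the colours of the two ends of a rung is the same for consecutive rungs, and a tour of the ladder reverses its sign.

\subsection{Our Results}

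M\"obius ladders have bounded treewidth. In Sections~\ref{s-pendant}--\ref{s-colouring} we prove that this is true of all $3$-connected exceptions.

\begin{theorem}\label{t-main}
There is a constant $t$ such that every $3$-connected cubic graph of treewidth at least $t$ has an acyclic $3$-colouring.
\end{theorem}

\noindent
In particular, the conclusion holds for all $3$-connected cubic graphs of sufficiently large girth. In Section~\ref{s-algos} we use Theorem~\ref{t-main} to answer the question above.

\begin{theorem}\label{t-algo}
{\sc Acyclic $3$-Colouring} and {\sc Acyclic Colouring} can be solved in $O(n^2)$ time on subcubic graphs with $n$ vertices.
\end{theorem}

\noindent
Hence both are C13-problems. The tree $S_{1,1,q,r}$ consists of four paths, of lengths $1$, $1$, $q$ and $r$, with a common end. A structural result of~\cite{F3} lets us extend Theorem~\ref{t-algo} as follows.

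\begin{theorem}\label{t-star}
For all $q,r\geq 1$, {\sc Acyclic $3$-Colouring} and {\sc Acyclic Colouring} can be solved in polynomial time on $S_{1,1,q,r}$-subgraph-free graphs.
\end{theorem}

\noindent
As in~\cite{F3}, we single out one independent feedback vertex set, which is our third colour class. There, vertices are chosen so that the rest of the graph stays connected, and each remaining cycle is broken at its vertex nearest to a root. Our colouring procedure has similar features. The uncoloured part of the graph stays connected, and each piece that hangs from it by a bridge is completed at the vertex nearest to the root. The new difficulty is that the other two classes must also meet every cycle. We keep track of the few two-coloured paths that could still close into a cycle, and use a grid minor to steer them to places where they can be cut off. The first and last steps of the colouring adapt Lov\'asz's proof of Brooks' Theorem~\cite{Lo75}.

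\subsection{State-of-the-Art Summary}

Let $\mathcal S$ be the set of graphs in which every component is a path or a subdivided claw. Together with results of \cite{BJMPS,F1,Oc05}, our theorems give the following, which is proved in Section~\ref{s-proofs}.

\begin{theorem}\label{t-summary}
Let $H$ be a connected graph. On $H$-subgraph-free graphs, {\sc Acyclic $3$-Colouring} and {\sc Acyclic Colouring} are polynomial-time solvable if $H\in\mathcal S\cup\{S_{1,1,q,r}\mid q,r\geq 1\}$. They are \NP-complete if $H$ has a cycle or a vertex of degree at least~$5$.
\end{theorem}

\section{Acyclic Colourings of Pendant Sets}\label{s-pendant}

In this section and the next, $G$ is a $3$-connected cubic $K_{2,3}$-subgraph-free graph. We write $\delta(X)$ for the number of edges leaving a vertex set $X$, so $\delta(X)\geq 3$ whenever $\emptyset\neq X\neq V(G)$. A vertex set is \emph{connected} if it induces a connected subgraph. We use two standard facts freely. A connected subcubic graph on at least three vertices is $2$-connected if and only if it has no bridge. In a $2$-connected graph, any two vertices are joined by a path through any prescribed vertex or edge.

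A \emph{partial colouring} is an acyclic $3$-colouring of an induced subgraph of $G$. Vertices coloured $1$ or $2$ are \emph{light}, and these two colours are \emph{opposite}. Vertices coloured $3$ are \emph{dark}. For $i\in\{1,2\}$, an \emph{$i$-tree}, or just a \emph{tree}, is a component of the subgraph induced by the colours $i$ and $3$. An extension of one partial colouring to another is \emph{safe} if it does not join two components of the subgraph induced by the light vertices. A sequence of safe extensions is safe.

A \emph{port} is an edge with a coloured end, its \emph{tail}, and an uncoloured end, its \emph{head}. It is light or dark according to its tail, and it is a port \emph{of} each tree containing its tail. Two ports of the same $i$-tree are \emph{$i$-linked}, or just \emph{linked}. A port is \emph{simple} if at most one of its trees has another port. Light ports are always simple. The \emph{blocking colour} of a light port is the opposite of the colour of its tail. The blocking colour of a simple dark port is a colour $j\in\{1,2\}$ such that the port is not $j$-linked to any other. We make two observations.

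\begin{itemize}
\item[(O1)] If no two ports into a set $X$ are linked and we colour $X$, then every new cycle coloured with $1,3$ or with $2,3$ lies inside $X$.
\item[(O2)] Let $v$ be the head of a simple port $e$ with blocking colour $j$. Suppose that there is at most one other port into $v$, and that it is dark. Then giving $v$ colour $j$ is a safe extension, and we say that we \emph{block} $v$. If $e$ was the only port into $v$, then the two new ports are linked to each other and to nothing else. If there was a second port $r$, then the new port takes the place of $r$ in the $j$-tree of $r$. No other links arise.
\end{itemize}
For (O2), note that $v$ has at most one light neighbour, and that the tail of $e$ lies either in no $j$-tree or in a $j$-tree whose only port is $e$.

A connected set $W$ of uncoloured vertices is \emph{pendant} if exactly one edge joins it to the other uncoloured vertices. The end of this edge in $W$ is the \emph{exit} of $W$. As $\delta(W)\geq 3$, there are at least two ports into $W$. The aim of this section is the following lemma.

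\begin{lemma}\label{l-pendant}
If $W$ is pendant and no two ports into $W$ are linked, then the partial colouring has a safe extension to $W$.
\end{lemma}

\noindent
We need two tools. The first moves a port along a prescribed path. Whenever we work inside a set $W$, only ports into $W$ are counted in the definitions above.

\begin{lemma}\label{l-steer}
Let $W$ be a connected set that is pendant or consists of all uncoloured vertices. Let $R\subseteq W$ be connected and contain the exit of $W$, if there is one. Let $P$ be a path that starts with a simple port $e$, continues in $W$, and meets $R$ exactly in its last vertex. Suppose that every linked port other than $e$ has its head in $R$. Then there is a safe extension to a subset of $W\setminus R$ after which
\begin{itemize}
\item the uncoloured part of $W$ is connected, and the last edge $e^*$ of $P$ is a simple port; and
\item any two $i$-linked ports other than $e^*$ were already $i$-linked ports, different from $e$.
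\end{itemize}
\end{lemma}

\begin{proof}
We assume Lemma~\ref{l-pendant} for pendant sets that are proper subsets of $W$. This is what the induction proving that lemma will provide.

We maintain a \emph{current} port on $P$, initially $e$, after which $P$ is uncoloured. We keep the following true.
\begin{enumerate}
\item[(i)] The uncoloured part of $W$ is connected, and the current port is simple.
\item[(ii)] Any two $i$-linked ports, neither of them current, were $i$-linked at the start. In particular, their heads are in $R$.
\item[(iii)] No pendant subset of $W\setminus R$ receives both the current port and a port linked to it.
\end{enumerate}
These hold initially. Until the current port is $e^*$, we apply one of two steps.

Suppose first that some $X\subseteq W\setminus R$ is pendant. By (ii) and (iii), no two ports into $X$ are linked, so we can colour $X$ by Lemma~\ref{l-pendant}. This creates one new port $e'$. If a tree had both a port into $X$ and a port elsewhere, then by (ii) one of the two was current. By (i) there was at most one such tree, say $K$. Hence no two old ports become linked, and $e'$ can be linked only to ports of $K$.

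If the current port entered $X$, then $P$ leaves $X$ along $e'$, and we make $e'$ current. Otherwise the rest of $P$ avoids $X$. In that case $K$, if it exists, had just two ports by (ii), so $e'$ can be linked only to the current port, and only through $K$. Either way, (i) and (ii) hold. A set violating (iii) would have violated it before, after adding $X$ to it if it contains the head of $e'$.

Suppose now that no subset of $W\setminus R$ is pendant, and let $f$ be the head of the current port. As $\{f\}$ is not pendant, $f$ has two uncoloured neighbours. Removing $f$ leaves the uncoloured part of $W$ connected, since a component avoiding $R$ would be pendant. We block $f$ and make its port on $P$ current. Then (i) and (ii) hold by (O2). A pendant set receiving both ports of $f$ would, together with $f$, have been pendant before. So (iii) holds too.
\end{proof}

The second tool does not involve colours. Let $H$ be a $2$-connected subcubic $K_{2,3}$-subgraph-free graph with a vertex $g$ of degree~$2$. A path \emph{isolates} a vertex $w$ if it avoids $w$ and contains all neighbours of $w$. A \emph{thread} is a maximal path of vertices of degree~$2$. A \emph{lobe} is a set $X\subseteq V(H)\setminus\{g\}$ such that $H[X]$ has a cycle and exactly two edges of $H$ leave $X$. A lobe is \emph{sparse} if no two of its vertices of degree~$2$ are adjacent. Here degrees are taken in $H$. A sparse lobe that induces a cycle is a triangle with one vertex of degree~$2$, or a $4$-cycle with two non-adjacent such vertices.

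\begin{lemma}\label{l-isolate}
Let $X$ be an inclusion-wise minimal lobe of $H$.
\begin{enumerate}
\item[(a)] The graph $H[X]$ is $2$-connected, and so is $H-Q$ for every thread $Q$ in $X$.
\item[(b)] If $q_1\ldots q_k$ is a thread in $X$ with $k\geq2$, then some path from $q_2$ to $g$ isolates $q_1$.
\item[(c)] If $X$ is sparse and $H[X]$ is not a cycle, then for every $f\in X$ of degree~$2$, some path from $f$ to $g$ isolates a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $H$ has no bridge, both $X$ and its complement are connected. A bridge of $H[X]$ would split $X$ into two sets, each left by two edges, and one of them would be a smaller lobe. So $H[X]$ is $2$-connected, and the two vertices with a neighbour outside $X$ have degree~$3$.

Let $\alpha,\beta\in X$ be the neighbours of $Q$. A bridge of $H-Q$ separates $\alpha$ from $\beta$, so it lies in the connected graph $H[X]-Q$. One of its sides avoids the connected set $V(H)\setminus X$. This side is left by two edges of $H$ and has a vertex of degree~$3$, so it contains a cycle. It is thus a smaller lobe, a contradiction.

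(b) Follow the thread from $q_2$ to the neighbour $\beta$ of $q_k$. By (a), we can continue outside the thread to $g$, passing through the neighbour $\alpha$ of $q_1$.

(c) We use induction on $|X|$. Let $u,v$ be the neighbours of $f$. They have degree~$3$ and lie in $X$. By (a), $H'=H-f$ is $2$-connected and $X\setminus\{f\}$ is a lobe of $H'$. Let $X'\subseteq X\setminus\{f\}$ be a minimal lobe of $H'$. By the minimality of $X$, it contains $u$ or $v$, say $u$. It suffices to find an isolating path in $H'$ from $u$ or $v$ to $g$, as we can then prepend $f$.

Suppose that $X'$ is not sparse in $H'$, and let $Q$ be a thread in $X'$ with at least two vertices. Every edge of $Q$ contains $u$ or $v$. The thread is not of the form $uov$, since then the $4$-cycle $fuov$ would be a lobe of $H$ properly contained in $X$. Hence $Q$ can be written $q_1q_2\ldots$ with $q_2\in\{u,v\}$, and (b) applies.

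If $X'$ is sparse and does not induce a cycle, we apply the induction hypothesis to $u$.

Finally, let $X'$ be a sparse triangle or $4$-cycle. Then $v\notin X'$, as otherwise $u$ and $v$ would have three common neighbours in $H$. By (a), $H'-u$ is $2$-connected, so it has a path from $v$ to $g$ through an edge of $H'[X']-u$. This path contains all of $X'\setminus\{u\}$, so it isolates $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-pendant}]
We use induction on $|W|$. Let $H=G[W]$ and let $g$ be the exit. If $W=\{g\}$, we make $g$ dark if both its coloured neighbours are light, and otherwise give it a light colour that neither of them has. This is safe by (O1). If $H$ has a bridge, we first colour the side that does not contain $g$. The new port is linked to no other port into $W$, so induction applies to the rest.

So let $H$ be $2$-connected. Its vertices of degree~$2$ are $g$ and the heads of the ports. We first deal with a favourable situation.

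\begin{claim}\label{c-finish}
Suppose that we have safely coloured part of $W\setminus\{g\}$, and that the rest of $W$ is connected. Let $e$ be a simple port and $r\neq e$ a dark port, and suppose that no other pair of ports is linked. If some path starts with $e$ and continues through uncoloured vertices of $W$ via the head $q$ of $r$ to $g$, then the colouring extends safely to $W$.
\end{claim}

\noindent
To see this, apply Lemma~\ref{l-steer} with $R$ the part of the path from $q$ to $g$, and then block $q$. If $q=g$, all of $W$ is now coloured, by connectivity. Otherwise, the uncoloured part of $W$ is a smaller pendant set, and by (O2) no two ports into it are linked. The claim follows by induction.

\medskip
If some port $r$ is dark, take any other port $e$. As $H$ is $2$-connected, Claim~\ref{c-finish} applies. So assume that all ports are light.

Suppose that $H$ has a sparse lobe $X$ inducing a cycle. Make its vertices of degree~$2$ dark, and colour its other two vertices $1$ and $2$. This is safe by (O1). The two new ports have tails of opposite colours and are linked to no port. So induction applies to the pendant set $W\setminus X$.

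In all other cases there is a path $P$ in $H$, from the head of a port to $g$, that isolates a vertex $w$. This is clear if $H$ is a cycle, where we omit a neighbour of $g$. Otherwise $W\setminus\{g\}$ is a lobe, so there is a minimal lobe $X$. It has a vertex of degree~$2$ because $\delta(X)\geq3$, and Lemma~\ref{l-isolate}(b) or (c) gives $P$. Extend $P$ backwards by the port into its first vertex.

Let $q$ be the last neighbour of $w$ in $H$ along $P$. We treat the one or two earlier neighbours $u$ in order. Let $R$ consist of $w$ and the part of $P$ from $u$ to $g$. Apply Lemma~\ref{l-steer} to bring the port on $P$ up to $u$, and block $u$. The uncoloured part of $W$ remains connected, since $w$ is adjacent to $q$. The only linked ports are now the two ports of $u$, of which one lies on $P$ and the other enters $w$. So we can proceed to the next neighbour, if there is one.

After this, $w$ receives two light ports that are not linked. We make $w$ dark, which is safe by (O1). Then $wq$ is a dark port, linked only to the port on $P$, and Claim~\ref{c-finish} completes the proof.
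\end{proof}

\section{Cubic Graphs of Large Treewidth: Structure}\label{s-structure}

In this section we find five well-separated parts of $G$, all attached to one large cylindrical grid.

A \emph{separation} of a graph is a pair $(L,M)$ of edge-disjoint subgraphs whose union is the graph. Its \emph{order} is $|V(L\cap M)|$. A \emph{tangle} of order $\theta$ is a set $\T$ of separations of order less than $\theta$ with three properties. It contains $(L,M)$ or $(M,L)$ for every separation of order less than $\theta$. No three first components of its members cover the graph. No first component contains all vertices. For each $\theta$, every graph of sufficiently large treewidth has a tangle of order $\theta$~\cite{RS91}. A \emph{model} of a graph $J$ consists of disjoint connected \emph{branch sets}, one for each vertex of $J$, such that adjacent vertices have adjacent branch sets. We need a result of Marx, Seymour and Wollan.

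\begin{theorem}[{\cite[1.3]{MSW}}]\label{t-msw}
Let $J$ be a plane graph and let $v_1,\ldots,v_k$ be distinct vertices on its outer face. There is a number $\theta_J$ with the following property. Let $\T$ be a tangle of order at least $\theta_J$ in a graph, and let $Z$ be a set of $k$ vertices such that no $(L,M)\in\T$ of order less than $k$ has $Z\subseteq V(L)$. Then the graph has a model of $J$ in which the branch set of each $v_i$ contains a vertex of $Z$.
\end{theorem}

\noindent
Fix a tangle $\T$ of order $\theta$ in $G$. For every set that we consider, $\delta$ is bounded by an absolute constant, and we take $\theta$ to be a sufficiently large constant.

For a vertex set $X$, let $G_X$ consist of $X$ and all edges incident with it, together with their ends. We call $X$ \emph{small} if $\delta(X)<\theta$ and $(G_X,G-X)\in\T$. By the tangle axioms, single vertices are small, $V(G)$ is not, and a set $X$ with $\delta(X)<\theta$ that is contained in the union of two small sets is small. A small set $X$ is \emph{tight} if $\delta(Y)\geq\delta(X)$ for every small $Y\supseteq X$. The edges leaving a tight set have distinct outer ends, since adding a common outer end would decrease $\delta$. We will often use the submodular inequality
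\[\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y).\]

A \emph{cell} is a maximal small set $C$ with $\delta(C)=3$. Cells are connected. By submodularity they partition $V(G)$, and every maximal small set with $\delta\leq4$ is a union of cells. The three neighbours of a cell are its \emph{gates}. They lie in three different cells and are pairwise non-adjacent, since otherwise two or three cells would form a small set with $\delta\leq3$. So $\delta(C\cup\{x,y\})=5$ for any two gates $x,y$ of $C$.

\begin{lemma}\label{l-cell}
For every small set $B$ (with $\delta(B)$ bounded as above), there is a cell $C\not\subseteq B$ with two gates $x,y$ such that $C\cup\{x,y\}$ is tight.
\end{lemma}

\begin{proof}
The graph $G-B$ has a bounded number of components, so one of them, say $O$, is not small. Take a cell that meets $O$, with two of its gates. If they form a tight set, we are done. Otherwise they lie in a maximal small set $D$ with $\delta(D)\leq4$. It contains at least three cells, so $\delta(D)=4$.

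As $O\not\subseteq D$, there is an edge $xv$ with $x\in D$ and $v\in O\setminus D$. Let $C$ be the cell of $v$, and let $y\neq x$ be a gate of $C$. Suppose that $C\cup\{x,y\}$ is not tight. Then it lies in a maximal small set $X$ with $\delta(X)\leq4$. The maximality of $D$ gives $\delta(X\cup D)\geq5$, so $\delta(X\cap D)\leq3$. Hence $X\cap D$ is the cell $C'$ of $x$.

Only one edge at $C'$ leaves $D$, since otherwise $D\setminus C'$ would be a small set with $\delta\leq3$ that contains two cells. So two edges join $C'$ to $D\setminus X$, and $\delta(X\setminus C')\leq3$. But $X\setminus C'$ contains $C$ and $y$, contradicting the maximality of $C$.
\end{proof}

A \emph{site} is a connected tight set $Y$ with $\delta(Y)\leq6$, equipped with a cell $C\subseteq Y$ and at most three disjoint paths, its \emph{lanes}. Each lane has both ends outside $Y$ and its interior in $Y\setminus C$. Each lane has a gate of $C$ in its interior, and each gate lies in the interior of a lane.

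\begin{lemma}\label{l-site}
If $C$ is a cell with gates $x,y,z$ and $C\cup\{x,y\}$ is tight, then $C$ is the cell of a site.
\end{lemma}

\begin{proof}
If $C\cup\{x,y,z\}$ is tight, it is a site with three lanes of length~$2$. Otherwise it lies in a connected tight set $Y$ with $\delta(Y)=5$. By Menger's Theorem there are five edge-disjoint paths from $C\cup\{x,y\}$ to the complement of $Y$. As $G$ is cubic, they yield three disjoint paths: $P_x$ through $x$ and $P_y$ through $y$, both with their ends outside $Y$, and $Q$ from $z$ to a vertex outside $Y$. Together these use all five edges leaving $Y$.

Let $T$ consist of the vertices of $P_x$ and $P_y$ and those outside $Y$. The graph $G-C$ is $2$-connected, as contracting $C$ preserves $3$-connectivity. By the augmenting form of Menger's Theorem~\cite{Pe68}, it has two paths from $z$ to $T$ that share only $z$, such that one of them, $Q'$, ends where $Q$ does. The other cannot leave $Y$. So it ends at an interior vertex $p$ of $P_x$, say, and $p\neq x$ because both neighbours of $x$ in $G-C$ are on $P_x$. One lane is $P_y$. The other runs along $P_x$ through $x$ to $p$, then to $z$, and then along $Q'$.
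\end{proof}

\begin{lemma}\label{l-five}
There are a cell $C_0$ with gates $x,y$ and four sites $Y_1,\ldots,Y_4$ such that, with $Y_0=C_0\cup\{x,y\}$, the sets $Y_0,\ldots,Y_4$ are pairwise disjoint and non-adjacent, and their union is tight.
\end{lemma}

\begin{proof}
We choose the sets one at a time. Let $A$ be the union of those already chosen, and assume that $A$ is tight. Call a small set $X\supseteq A$ \emph{close} if $\delta(X)\leq\delta(A)+5$ and every component of $G[X]$ meets $A$.

We show that all close sets lie in a single small set $B$ with $\delta(B)$ bounded. The argument is the one used to count important separators~\cite{Ma06}. For a small set $S$, let $\cl(S)$ be the largest among the small supersets of $S$ that minimise $\delta$. It is unique by submodularity, and it is tight. Let $X$ be close and put $A_0=\cl(A)$. As long as $X\not\subseteq A_j$, the set $X$ contains a neighbour $w$ of $A_j$, and we put $A_{j+1}=\cl(A_j\cup\{w\})$. Then $\delta(A_{j+1})>\delta(A_j)$. Submodularity gives $\delta(X\cup A_0)\leq\delta(X)$ and $\delta(X\cup A_{j+1})\leq\delta(X\cup A_j)$. Hence
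\[\delta(A)+j\leq\delta(A_j)\leq\delta(X\cup A_j)\leq\delta(A)+5,\]
and the sequence stops with $j\leq5$. At each step there are at most $\delta(A)+5$ choices for $w$. So only a bounded number of sets $A_j$ arise over all $X$, and their union is the required set $B$.

By Lemmas~\ref{l-cell} and~\ref{l-site}, we can choose the next set $Y$ to be connected and tight, with $\delta(Y)\leq6$ and $Y\not\subseteq B$. Suppose that a small set $X\supseteq A\cup Y$ has $\delta(X)<\delta(A)+\delta(Y)$. The union $X_0$ of the components of $G[X]$ that meet $A$ is close, so it does not contain $Y$. Then $Y\subseteq X\setminus X_0$, and
\[\delta(X)=\delta(X_0)+\delta(X\setminus X_0)\geq\delta(A)+\delta(Y),\]
a contradiction. So $A$ and $Y$ are disjoint and non-adjacent, and $A\cup Y$ is tight.
\end{proof}

From now on, $A=Y_0\cup\dots\cup Y_4$ and $Z$ is the set of neighbours of $A$. Put $k=|Z|=\delta(A)\leq29$. Let $J$ be the Cartesian product of a $k$-cycle and a path on $14$ vertices. We call its copies of the cycle \emph{rings}, numbered $0,\ldots,13$, and its copies of the path \emph{columns}. We use the same words for the corresponding unions of branch sets in a model.

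\begin{lemma}\label{l-cylinder}
The graph $G-A$ has a model of $J$ in which each branch set of ring $0$ contains exactly one vertex of $Z$.
\end{lemma}

\begin{proof}
Let $\T'$ consist of the separations $(L,M)$ of $G-A$ of order less than $\theta-k$ with $(L\cup G_A,M)\in\T$. As $A$ is small, $\T'$ is a tangle of order $\theta-k$. By Theorem~\ref{t-msw}, it suffices to show that no $(L,M)\in\T'$ of order less than $k$ has $Z\subseteq V(L)$.

Suppose otherwise, and let $S=V(L\cap M)$. Let $X$ consist of the vertices of $G$ outside $M$ and those vertices of $S$ with at most one neighbour in $V(M)\setminus S$. Each vertex of $S$ accounts for at most one edge leaving $X$, so $\delta(X)\leq|S|<k$. The set $X$ is small, since otherwise $G-X$, $L\cup G_A$ and $G_S$ would be three first components of members of $\T$ that cover $G$. As $A\subseteq X$, this contradicts the tightness of $A$.
\end{proof}

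\section{Cubic Graphs of Large Treewidth: Colouring}\label{s-colouring}

\noindent{\bf Theorem~\ref{t-main} (restated).}
{\it There is a constant $t$ such that every $3$-connected cubic graph of treewidth at least $t$ has an acyclic $3$-colouring.}

\begin{proof}
Let $G$ be such a graph. We first remove the copies of $K_{2,3}$.

\begin{claim}\label{c-k23}
We may assume that $G$ is $K_{2,3}$-subgraph-free.
\end{claim}

\noindent
In a $3$-connected cubic graph other than $K_{3,3}$, a copy of $K_{2,3}$ is induced and has three distinct neighbours. Contracting it to a vertex $v$ gives a smaller $3$-connected cubic graph. An acyclic $3$-colouring of the smaller graph lifts: the three vertices of degree~$2$ in the copy take the colour of $v$, and the other two take the two other colours.

Repeat this until we reach a graph $G^*$ that is $K_{2,3}$-subgraph-free or is $K_{3,3}$. Each vertex $v$ that occurs on the way represents a subset of $V(G)$ left by three edges. Let $\partial v$ be the set of their inner ends. In a tree decomposition of $G^*$, replace each $v$ by $\partial v$. Then undo the contractions, each time attaching a new bag that is the union of the five sets $\partial v$ involved. This shows that $\tw(G)\leq\max\{3\tw(G^*)+2,14\}$. So $G^*$ still has large treewidth, and the claim follows.

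\medskip
We can now use the sets and the model of Section~\ref{s-structure}. Let $z\in Z$ be the third gate of $C_0$. Every cell has an acyclic $3$-colouring: give two of its gates colour $1$ and apply Lemma~\ref{l-pendant}. Fix such a colouring $\varphi$ for each of our five cells. We are free to permute its colours later.

We begin by colouring only $x$ and $y$. Give $x$ colour $1$. Give $y$ colour $2$ if the three ends in $C_0$ of the edges leaving $C_0$ have three different colours under $\varphi$, and colour $1$ otherwise. Define the \emph{excess} of a partial colouring as the sum of $\max\{0,p-1\}$ over all $1$-trees and $2$-trees, where $p$ is the number of ports of the tree. The excess is now $4$, and each site will be used to remove one unit.

\begin{claim}\label{c-zero}
The colouring of $x$ and $y$ has a safe extension of excess $0$ in which the uncoloured vertices form a connected set containing $C_0$ and $z$.
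\end{claim}

\noindent
We prove this in rounds. Sites are initially \emph{open} and may be \emph{closed} later. Lanes are initially \emph{unused}. An \emph{anchor} is a port into $C_0$, or a port that joins the cell of an open site to one of its gates, in either direction.

Certain other ports are \emph{tokens}. Each token has a \emph{track}, which is a path that starts with the token and continues through uncoloured vertices until it first reaches $Z$. Apart from their tails, the tracks avoid each other, the vertex $z$, the five cells, and the unused lanes of open sites. Initially the tokens are the four edges from $\{x,y\}$ to $Z$, and each is its own track. A vertex of $Z$ is \emph{live} if it is $z$, the end of a track, or an end of an unused lane of an open site.

The following hold initially, with $s=0$, and we show that they hold after each round $s$.
\begin{itemize}
\item[(I1)] The uncoloured vertices form a connected set. It contains $C_0$, the rings after ring $s$, the columns of the live vertices, and the unused lanes of open sites.
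\item[(I2)] Every open site has an unused lane, and its gates on used lanes are light. If at most one of its gates is coloured, its cell is uncoloured. Otherwise its cell is coloured and its anchor is dark.
\item[(I3)] Every token is simple and linked. Every linked port is a token or an anchor. No two anchors are linked.
\item[(I4)] The excess is at most the number of open sites.
\end{itemize}
Each round will use a lane, so there are at most $12$ rounds, and ring $13$ is never coloured. It remains to describe round $s$ when the excess is positive.

By (I2)--(I4), there is a token and an open site with an unused lane. List the live vertices other than $z$ in the cyclic order of their columns, starting just after $z$. Two consecutive ones are the end of the track of a token $e$ and an end of an unused lane $\Lambda$ of an open site. Let $C$ be the cell of this site. Take a path that follows the track of $e$, descends its column to ring $s$, runs along ring $s$ to the other column without meeting a third live column, ascends that column, and follows $\Lambda$. We treat the gates $u$ on $\Lambda$ in order. Throughout, $e$ denotes the port on this path, which is simple and linked.

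Let $R$ be the union of $C_0$, the rings after ring $s$, the live columns other than the two just used, the uncoloured parts of the other tracks, the other unused lanes and the uncoloured cells of open sites, and the part of $\Lambda$ from $u$ onwards. This set is connected through ring $13$. It meets our path first at $u$. By (I3), it contains the head of every linked port other than $e$. We apply Lemma~\ref{l-steer} to bring $e$ up to $u$, and then block $u$. The uncoloured vertices remain connected, as $R\setminus\{u\}$ is connected. Apart from the ports of $u$, the only effect on the links is that $e$ has disappeared from its tree, which lowers the excess by one. There are three cases.

\medskip\noindent
{\bf Case 1.} {\it The gate $u$ is the first gate of $C$ to be coloured.}\\
By (O2), the two ports of $u$ are linked to each other only. One is an anchor and the other lies on $\Lambda$. The excess returns to its previous value.

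\medskip\noindent
{\bf Case 2.} {\it The gate $u$ is the second.}\\
As in Case~1, the excess returns to its previous value. Let $u'$ be the first gate and $q$ the third. Let $a,b,c\in C$ be adjacent to $u',u,q$, respectively; they need not be distinct. The two ports into $C$ are light and not linked. We colour $C$ by a permutation of $\varphi$ in which $a$ and $b$ are properly coloured and at least one of them is dark. Any such choice is safe, by (O1) and because at most one edge joins a light vertex of $C$ to an earlier light vertex. Only the trees of $u'$ and $u$ can gain or lose links. Each loses its anchor, they may merge, and they may gain the new port $cq$. So the excess does not increase.

If $\varphi(b)=\varphi(c)$, make $b$ and $c$ dark. If $\varphi(a)$ is different, give $a$ the colour opposite to that of $u'$. The site stays open, with dark anchor $cq$. This port is not linked to another anchor, since the two anchors it replaces were not.

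If $\varphi(b)\neq\varphi(c)$, make $a$ dark. Give the colour opposite to that of $u$ to $b$ if $\varphi(b)\neq\varphi(a)$, and to $c$ otherwise. Either way, the tree of $u$ does not reach $c$. It has lost its anchor without a replacement, so the excess drops, whether or not it merges with the tree of $u'$. We close the site and end the round. The port of $u$ on $\Lambda$ and the port $cq$ can be linked only through the tree of $u'$, and they do not both belong to it. If one of them is linked, it is therefore simple, and we make it a token. Its track runs along the rest of $\Lambda$ or, for $cq$, from $q$ to an uncoloured live end of the lane of $q$. If $q$ lies on $\Lambda$, we take the end ahead.

\medskip\noindent
{\bf Case 3.} {\it The gate $u$ is the third.}\\
The anchor into $u$ was dark. By (O2), the single port of $u$ takes its place in one of its two trees, and no other links arise. So the excess has dropped, and we close the site.

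\medskip\noindent
Unless Case~2 has ended the round, we continue with the port of $u$ on $\Lambda$ as $e$ if $\Lambda$ has a further gate. If it has none, the round ends, and this port becomes a token with the rest of $\Lambda$ as its track. At the end of the round we declare $\Lambda$ used and discard all tokens that are not linked.

Trees merge only with trees of the same kind, and a tree whose only port is a waiting token does not change. So the tokens remain simple. Everything that (I1) requires to be uncoloured was in $R$, and a site is closed only when the excess drops. Hence (I1)--(I4) hold again. This proves Claim~\ref{c-zero}.

\medskip
Take the colouring of Claim~\ref{c-zero}. The uncoloured vertices outside $C_0$ form a pendant set with exit $z$, and we colour it by Lemma~\ref{l-pendant}. The trees of $x$ and $y$ had no ports into this set, so no two of the three ports into $C_0$ are linked. All our extensions were safe, so no light path joins $x$ to $y$.

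Let $a,b,c\in C_0$ be adjacent to $x,y,z$, respectively. If they have three different colours under $\varphi$, then $x$ and $y$ are coloured $1$ and $2$. We permute $\varphi$ so that $(a,b,c)$ is coloured $(2,1,3)$ if $z$ is light, and $(2,3,1)$ if $z$ is dark. Otherwise $x$ and $y$ are both coloured $1$. We permute $\varphi$ so that $a,b,c$ have colours in $\{2,3\}$ and $c$ is dark exactly when $z$ is light.

In each case the colouring is proper. By (O1), no cycle is coloured with $1,3$ or with $2,3$. The edge $cz$ has a dark end, so a light cycle would contain a light path from $x$ to $y$ outside $C_0$. There is no such path, so the colouring is acyclic.
\end{proof}

\section{Subcubic Graphs and Graphs Excluding Subdivided Stars: Algorithms}\label{s-algos}

\noindent{\bf Theorem~\ref{t-algo} (restated).}
{\it {\sc Acyclic $3$-Colouring} and {\sc Acyclic Colouring} can be solved in $O(n^2)$ time on subcubic graphs with $n$ vertices.}

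\begin{proof}
Four colours always suffice~\cite{Gr73}, two suffice exactly for forests, and one suffices exactly for edgeless graphs. So we need only consider three colours. Let $t\geq3$ be as in Theorem~\ref{t-main}, and let $G$ be subcubic.

We decompose the blocks of $G$ along their $2$-vertex cuts, which takes linear time~\cite{HT73}. It is well known that $\tw(G)$ is at most the maximum of $2$ and the treewidths of the $3$-connected graphs $K$ in this decomposition. As $G$ is subcubic, each such $K$ is cubic. Each edge $uv$ of $K$ is either an edge of $G$ or stands for a component of $G-V(K)$ that is attached by exactly two edges, $uu'$ and $vv'$. No other edges of $G$ meet $V(K)$.

\begin{claim}\label{c-delete}
If $\tw(K)\geq t$, then $G$ has an acyclic $3$-colouring if and only if $G-V(K)$ has one.
\end{claim}

\noindent
One direction is trivial. For the other, colour $G-V(K)$ acyclically, and colour $K$ by Theorem~\ref{t-main}. Consider a component that stands for an edge $uv$. We permute its colours as follows. If $u'$ and $v'$ have the same colour, they receive the colour missing from $u$ and $v$. Otherwise $u'$ receives the colour of $v$, and $v'$ that of $u$. The result is a proper colouring of $G$. A two-coloured cycle would meet $V(K)$, and replacing its passages through components by edges would give a two-coloured cycle in $K$. This proves the claim.

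\medskip
We test each $K$ for $\tw(K)\geq t$ in linear time~\cite{Bo96}. If some $K$ passes the test, we delete $V(K)$ and start again. After at most $n$ repetitions, we are left with an equivalent instance of treewidth less than $t$. We solve it in linear time by Courcelle's Theorem~\cite{Co90}.
\end{proof}

To go beyond subcubic graphs, we need the following result.

\begin{theorem}[\cite{F3}]\label{t-depth}
For all $q,r\geq1$ there is a constant $d$ such that every connected bridgeless $S_{1,1,q,r}$-subgraph-free graph is subcubic or has treedepth, and hence treewidth, at most~$d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-star}]
A bridge lies on no cycle. So if at least two colours are available, acyclic colourings of the components left by deleting all bridges can be combined after permuting colours. By Theorem~\ref{t-depth}, each of these components is subcubic or has treewidth at most $d$. In the first case we use Theorem~\ref{t-algo}. In the second case $d+1$ colours suffice, since a proper colouring of a chordal supergraph is acyclic. Each smaller number of colours can be tested by Courcelle's Theorem.
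\end{proof}

\section{Proof of the Classification}\label{s-proofs}

\begin{proof}[Proof of Theorem~\ref{t-summary}]
As we have just seen, both problems satisfy C1. Every problem that satisfies C1 is polynomial-time solvable on $H$-subgraph-free graphs when $H\in\mathcal S$~\cite{F1}. The case $H=S_{1,1,q,r}$ is Theorem~\ref{t-star}.

Both problems are in \NP. For every $g\geq3$, {\sc Acyclic $3$-Colouring} is \NP-complete on graphs of girth at least $g$~\cite{BJMPS}, which covers every $H$ with a cycle. It is also \NP-complete on graphs of maximum degree~$4$~\cite{Oc05}, which covers every $H$ with a vertex of degree at least~$5$.
\end{proof}

\section{Conclusions}\label{s-con}

We showed that {\sc Acyclic $3$-Colouring} is polynomial-time solvable on subcubic graphs. With Ochem's result, this determines its complexity for every bound on the maximum degree, and it answers the questions of~\cite{F2} and~\cite{SA}.

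Our constant $t$ comes from a grid theorem and is very large. We have not identified the $3$-connected cubic graphs of small treewidth that need four colours. An explicit description would give a practical algorithm. The operation in Claim~\ref{c-k23} produces new exceptions from old ones, so we ask: apart from the M\"obius ladders, are there only finitely many $3$-connected cubic $K_{2,3}$-subgraph-free graphs with no acyclic $3$-colouring?

Finally, Theorem~\ref{t-summary} does not cover all trees $H$ of maximum degree at most~$4$. The subdivided stars with four legs, at least three of which have length at least~$2$, are a natural next case.

\end{document}
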